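\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathbf B}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\topic}[1]{\medskip\noindent{\it #1}\par\nobreak\smallskip\noindent}

\title{Non-Critical Strings, Cyclic Covers\\ and Del Pezzo Amplitudes in All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the topological string on the local del Pezzo surfaces of type $E_n$ that describe the compactified non-critical string. Lerche, Mayr and Warner isolated one-modulus sectors of these theories and computed their genus zero and genus one amplitudes. We show that a Wilson line proportional to the string coupling, which leaves the prepotential unchanged, makes these sectors exactly solvable. In all genera, the $E_6$, $E_7$ and $E_8$ free energies at coupling $g_s$ become those of local $\PP^2$, $\PP^1\times\PP^1$ and the three-point blow-up of $\PP^2$, at couplings $g_s/3$, $g_s/4$ and $g_s/6$. These are cases of a general identity for cyclic covers, which we prove at the level of Gromov--Witten invariants. It gives closed sums over partitions for the non-toric $E_7$ and $E_8$ models. It also determines the undeformed $E_8$ amplitudes through genus three from toric data.
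\end{abstract}

\section{Introduction}

Shrinking four-cycles in Calabi--Yau three-folds give some of the simplest supersymmetric theories without a conventional Lagrangian. When the four-cycle is the del Pezzo surface $\BB_n$, the blow-up of $\PP^2$ in $n$ points, one obtains the non-critical string with $E_n$ symmetry and its compactifications \cite{KMV,MS,DKV}. The BPS spectrum of these theories is recorded by the topological string on the canonical bundle of the surface.

Lerche, Mayr and Warner \cite{LMW} showed that the size of the four-cycle parametrizes a closed sub-theory $\cB_n$. For $n=6,7,8$ they reduced its periods to those of elliptic curves of degree $k=3,4,6$ in $\PP^2$, $\PP^{1,1,2}$ and $\PP^{1,2,3}$. They obtained the prepotential and the genus one amplitude, and found that the latter is singular where the four-cycle vanishes.

Much has since been learned about higher genus. The amplitudes can be computed recursively from the holomorphic anomaly equation with suitable boundary conditions \cite{Sakai,HKP}, and there are vertex prescriptions for non-toric webs \cite{DF,HZ,BCL}. For $n\le 6$ the surface deforms to a toric one with nef anticanonical class, so that the topological vertex applies rigorously \cite{KM}. For $n=7,8$ there is no such deformation.

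In this paper we show that the $E_7$ and $E_8$ theories are nevertheless equivalent to toric ones in all genera, provided that we turn on a particular Wilson line of order $g_s$. For $E_8$ the statement is as follows. Let $\rho_5,\rho_2,\rho_1$ be the Weyl vectors of $A_5+A_2+A_1\subset E_8$, and take the Wilson line
\begin{equation}\label{intro}
m=g_s\Big(\frac{\rho_5}{6}+\frac{\rho_2}{3}+\frac{\rho_1}{2}\Big).
\end{equation}
{\it Then the free energy of local $\BB_8$, with K\"ahler parameter $Q$ and coupling $g_s$, equals the free energy of local $\BB_3$ at coupling $g_s/6$, where the six lines of $\BB_3$ carry, in cyclic order, the six sixth roots of $Q$.} In the same way $E_7$ reduces to $\FF_0=\PP^1\times\PP^1$ at coupling $g_s/4$, and $E_6$ to $\PP^2$ at coupling $g_s/3$. The geometric reason is that $\BB_n$ is the $k$-fold cover of the weighted projective plane above, branched along the elliptic curve. The general identity is \eqref{main} below, and it also covers families with free masses.

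Several earlier results point towards such a relation. Coulomb branches with $\ZZ_k$ symmetry are described in \cite{CM}, and $\ZZ_k$ quotients of brane webs, including the one that takes $\PP^2$ to $E_6$, are studied through their prepotentials in \cite{KKL}. Bershtein and Shchechkin classified the foldings of $q$-Painlev\'e equations, with the aim of finding relations between partition functions \cite{BS1}. They had earlier found one such relation, between $SU(2)$ with four flavours and the pure theory in a different $\Omega$-background \cite{BS2}. Recently Aspman, Closset, Furrer and Manschot proposed a covering formula for the BPS indices of orbifold quivers, and derived it in special cases that include local del Pezzo surfaces \cite{ACFM}. For $n=5,6$, where both geometries have toric models related by an orbifold, our identity is what such arguments lead one to expect. The main new content lies in $n=7,8$. To our knowledge these all-genus identities have been neither stated nor proved before.

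Our derivation rests on the local-relative correspondence of Bousseau, Fan, Guo and Wu \cite{BFGW}, and on the tropical methods of Bousseau \cite{B1,B2} and Gr\"afnitz \cite{Gr}. The correspondence theorem of \cite{Gr} assumes degree at least three, so we derive the version that we need. The final comparison is a quantum form of the change of lattice trick for scattering diagrams \cite{GHKK}.

In section 2 we define the amplitudes and express them through curves relative to an elliptic curve. In section 3 we describe the covers and state the identity. Section 4 reduces the relative invariants to a sum over trees, and in section 5 we compare the two sums and complete the proof. In section 6 we apply the result to the theories $\cB_n$, and section 7 contains some open questions. The degeneration that we use is constructed in the appendix.

\section{Definition of the amplitudes}

Let $S$ be a del Pezzo surface, $E\subset S$ a smooth anticanonical curve and $\delta=E\cdot E$. We write $d=\beta\cdot E$ for the degree of a curve class $\beta$. A Wilson line is a class $m\in H^2(S,\mathbb C)$ with $m\cdot E=0$. For $S=\BB_n$ it is an element of the Cartan subalgebra of $E_n$. The free energy is
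\begin{equation}\label{Fdef}
F_S(Q,m;\hbar)=\sum_{g\ge0}\sum_{\beta\ne0}N_{g,\beta}\,\hbar^{2g-2}\,Q^{d}\,e^{i m\cdot\beta},
\end{equation}
where $N_{g,\beta}$ are the Gromov--Witten invariants of the canonical bundle of $S$. All series are formal. There are finitely many effective classes of each degree, so we may let $m$ depend on $\hbar$. The theory $\cB_n$ of \cite{LMW} is the case $S=\BB_n$, $m=0$. Throughout we put
\[
q=e^{i\hbar},\qquad [\nu]=2\sin(\nu\hbar/2),\qquad \theta=Q\,\partial_Q .
\]

\topic{Curves relative to the elliptic curve}
Let $R_{g,\beta}$ be the integral of $(-1)^g\lambda_g$ over the virtual class of genus $g$ maps to $S$ of class $\beta$ that meet $E$ in a single point, with contact order $d$. Here $\lambda_g$ is the top Chern class of the Hodge bundle. We define
\begin{equation}\label{Rdef}
R_S(Q,m;\hbar)=\sum_{g\ge0}\sum_{\beta\neq 0}R_{g,\beta}\,\hbar^{2g-1}\,Q^{d}\,e^{im\cdot\beta}.
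\end{equation}
Theorem 1.2 of \cite{BFGW} expresses $F_S$ in terms of $R_S$, for every del Pezzo surface. To state it, set $\cR=R_S(-Q,m;\hbar)$ and
\begin{equation}\label{times}
T_1=\hbar\delta+(\hbar\theta)^2\cR,\qquad T_p=(\hbar\theta)^{p+1}\cR\quad(p=0,2,3,\dots).
\end{equation}
Let $\langle\tau_{p_1}\cdots\tau_{p_\ell}\rangle_{g,r}$ be the connected invariants of an elliptic curve in genus $g$ and degree $r$, with descendants of the point class inserted. Then
\begin{equation}\label{bfgw}
F_S=-\frac{1}{2\sin(\hbar\theta/2)}\,\cR
+\sum_{r\ge1}(-Q)^{r\delta}\sum_{g,\ell}\frac{(-1)^{g-1}}{\ell!}
\sum_{p_1,\dots,p_\ell\ge0}\langle\tau_{p_1}\cdots\tau_{p_\ell}\rangle_{g,r}\;T_{p_1}\cdots T_{p_\ell}.
\end{equation}

In \cite{BFGW} this is written genus by genus, and we have summed it as follows. The constraint $\sum p_j=2g-2$ distributes the powers of $\hbar$ as in \eqref{times}. The term $\hbar\delta$ is the third derivative of the classical prepotential. The genus zero part of $T_0$ is absorbed in \cite{BFGW} into the modulus of the elliptic curve, and we have restored it by the divisor equation. The leading term of their formula is $-(\hbar\theta)^{-1}\cR$. Finally, in degree $r=0$ only the one-point functions $(-1)^g\int\lambda_g\psi^{2g-2}$ survive. By the formula
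\[
1+\sum_{g\ge1} t^{2g}\int_{\overline M_{g,1}}\lambda_g\psi^{2g-2}=\frac{t/2}{\sin(t/2)}
\]
of \cite{FP}, they combine with the leading term to give the first term of \eqref{bfgw}.

The point of \eqref{bfgw} is that the surface and the coupling enter only through
\begin{equation}\label{data}
\cR,\qquad \hbar\theta,\qquad \hbar\delta,\qquad (-Q)^\delta .
\end{equation}
Two different surfaces for which these four objects agree have the same free energy.

\section{Del Pezzo surfaces and their cyclic covers}

We describe the surfaces by triangles. Let $\Lambda\cong\ZZ^2$, and let $P\subset\Lambda_\RR$ be a triangle with primitive vertices and with the origin in its interior. For a side $e$ with ends $v,\bar v$, let $\gamma_e$ be the primitive vector along $\bar v-v$, and let $h_e=|v\wedge\gamma_e|$ be the height of the side. We assume that the length of each side is a multiple of its height,
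\begin{equation}\label{Tcond}
\bar v-v=b_e\,h_e\,\gamma_e,\qquad b_e\in\ZZ_{>0}.
\end{equation}
The cones over the sides define a toric surface $X$. Condition \eqref{Tcond} says that the chart belonging to $e$ is $\{xy=z^{bh}\}/\ZZ_h$, where $b=b_e$ and $h=h_e$ \cite{KSB}. The surface $X$ smooths to a del Pezzo surface $S$ of degree $\delta=12-\sum_eb_e$ (see \cite{HP} and the appendix). In the smoothing, a neighbourhood of each fixed point is replaced by the Milnor fibre
\begin{equation}\label{milnor}
M_e=\Big\{xy=\prod_{j=1}^{b}(z^h-c_j)\Big\}\Big/\ZZ_h ,
\end{equation}
with distinct non-zero constants $c_j$. The curve $E$ is given there by $z=0$.

The function $z^h$ makes $M_e$ a conic bundle. Its fibre over $c_j$ consists of two lines, $C_{e,j}^+$ and $C_{e,j}^-$. Over arcs that join the $c_j$ and avoid zero lie the vanishing spheres, which form a root system $A_{b_e-1}$ orthogonal to $E$. The three root systems have total rank $b_2(S)-1$, so they span the space of Wilson lines. Thus $m$ is described by the usual coordinates on the Cartan subalgebra of $\bigoplus_e A_{b_e-1}$,
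\begin{equation}\label{coords}
m_{e,j}=m\cdot C^+_{e,j}=-m\cdot C^-_{e,j},\qquad \sum_j m_{e,j}=0 .
\end{equation}

\topic{The covering surface}
Suppose that a homomorphism $\chi:\Lambda\to\ZZ_k$ takes the value $1$ on all three vertices, and let $\Lambda'$ be its kernel. The vertices of $kP$ are primitive in $\Lambda'$. The toric surface $X'$ that they define is the $k$-fold cyclic cover of $X$ branched along the boundary, and so it has degree $\delta'=\delta/k$.

Let $a_e$ be the order of $\chi(\gamma_e)$ in $\ZZ_k$. We assume that $a_e$ divides $b_e$, which is automatic when $h_e=1$. With respect to $\Lambda'$, the side $ke$ has primitive direction $a_e\gamma_e$, height $a_eh_e$ and length $kb_eh_e/a_e$. Hence \eqref{Tcond} holds again, with
\begin{equation}\label{bprime}
b'_e=\frac{b_e}{a_e}\cdot\frac{k}{a_e}.
\end{equation}
We call $S'$ the smoothing of $X'$. Table 1 lists the examples that we will use.

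\begin{table}[h]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
vertices of $P$ & $\chi(i,j)$ & $k$ & $b_e$ & $a_e$ & $b'_e$ & $S$ & $S'$\\
\hline
$(1,0),(0,1),(-1,-1)$ & $i+j$ & 3 & $1,1,1$ & $1,1,1$ & $3,3,3$ & $\PP^2$ & $\BB_6$\\
\hline
$(1,0),(0,1),(-1,-2)$ & $i+j$ & 2 & $1,1,2$ & $1,1,1$ & $2,2,4$ & $\FF_0$ & $\BB_5$\\
 & & 4 & & $1,1,2$ & $4,4,2$ & & $\BB_7$\\
\hline
$(1,0),(0,1),(-2,-3)$ & $i+j$ & 2 & $1,2,3$ & $1,2,1$ & $2,1,6$ & $\BB_3$ & $\BB_6$\\
 & & 3 & & $1,1,3$ & $3,6,1$ & & $\BB_7$\\
 & & 6 & & $1,2,3$ & $6,3,2$ & & $\BB_8$\\
\hline
$(1,0),(0,1),(-4,-5)$ & $i+j$ & 5 & $1,1,5$ & $1,1,5$ & $5,5,1$ & $\BB_4$ & $\BB_8$\\
\hline
$(-1,-1),(3,-1),(-1,1)$ & $-i$ & 2 & $4,2,2$ & $2,1,1$ & $2,4,4$ & $\BB_5$ & $\BB_7$\\
 & & 4 & & $4,2,1$ & $1,2,8$ & & $\BB_8$\\
\hline
$(-1,-1),(2,-1),(-1,2)$ & $-i$ & 3 & $3,3,3$ & $3,3,1$ & $1,1,9$ & $\BB_6$ & $\BB_8$\\
\hline
\end{tabular}
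\caption{Cyclic covers of del Pezzo surfaces. The sides are taken in the order $v_1v_2$, $v_2v_3$, $v_3v_1$. The first three triangles give $X=\PP^2$, $\PP^{1,1,2}$ and $\PP^{1,2,3}$.}
\end{table}

\topic{The covering identity}
On each side choose free masses $\mu_{e,s}$, for $s=1,\dots,b_e/a_e$, with sum zero. Divide the coordinates \eqref{coords} of $S$ into groups of size $a=a_e$, and those of $S'$ into groups of size $k/a$. By \eqref{bprime} the number of groups is the same. We set
\begin{equation}\label{masses}
\begin{aligned}
m_{e,(s,j)}&=\mu_{e,s}+\frac{2\pi}{a}\Big(j-\frac{a+1}{2}\Big), && j=1,\dots,a,\\
m'_{e,(s,j)}&=a\,\mu_{e,s}+a\hbar\,\Big(j-\frac{k/a+1}{2}\Big), && j=1,\dots,k/a .
\end{aligned}
\end{equation}
So each group is spread out by roots of unity on $S$, and by powers of $q$ on $S'$. Our main result is the following.

\medskip\noindent
{\it For every $P$ and $\chi$ as above, and for the Wilson lines \eqref{masses},}
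\begin{equation}\label{main}
\boxed{\;F_{S'}\big(-(-Q)^k,\;m';\;k\hbar\big)=F_S\big(Q,\;m;\;\hbar\big)\;}
\end{equation}
{\it to all orders in $Q$ and $\hbar$. The relative amplitudes satisfy}
\begin{equation}\label{mainR}
R_{S'}\big(Q^k,\;m';\;k\hbar\big)=R_S\big(Q,\;m;\;\hbar\big).
\end{equation}

The proof occupies the next two sections. Of the pairs in Table 1, the six that admit free masses also occur in the list of foldings in \cite{BS1}.

\section{Geometric reduction to tropical trees}

In this section we compute $R_S$ for any triangle satisfying \eqref{Tcond} and any Wilson line. The result therefore applies to both $S$ and $S'$. We follow the strategy of \cite{B1,Gr}.

In the appendix we construct a log smooth projective degeneration of $(S,E)$. Its central fibre consists of a toric blow-up of $X$ and three surfaces $Y_e$, where $Y_e$ compactifies $M_e$. Its tropicalization $\Sigma$ is obtained as follows. For each side put $o_e=v+\bar v$, which is the midpoint of a side of $2P$. Remove from $\Lambda_\RR$ the open wedge
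\[
o_e+\RR_{>0}\,v+\RR_{>0}\,\bar v ,
\]
and glue the two boundary rays by the shear that fixes $o_e$ and $\gamma_e$ and takes $v$ to $\bar v$. The component $Y_e$ sits at $o_e$. All the other strata are toric, and this remains true when $\Sigma$ is subdivided.

Let $\varphi$ be the function that is linear on the cone over each side and equals $1$ on the boundary of $P$. It descends to $\Sigma$. It is linear across the glued rays and strictly convex across the three rays $\RR_{>0}v$. The region $\varphi\ge2$ is a half-cylinder. In it the three vertices of $P$ are identified with a single outward vector $v_\infty$, and $d\varphi(v_\infty)=1$.

A stable log map to the central fibre defines a map of its dual graph to $\Sigma$. Each oriented edge is straight and carries an integral vector $u$. The divisibility $|u|$ is the contact order at the corresponding node. The contact with $E$ gives one unbounded edge, the root, with $u=d\,v_\infty$. The vectors pointing out of a vertex add up to zero, unless the vertex lies at some $o_e$. There we still have $\sum d\varphi(u)=0$, since $z^h$ is a unit on the interior of $Y_e$. The class $\lambda_g$ vanishes on curves whose dual graph has a loop, so we first determine the trees.

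\topic{The shape of the trees}
Collapse the edges with $u=0$ and orient the others towards the root. A leaf cannot be balanced, so it lies at some $o_e$. Its edge has $d\varphi(u)=0$, which means
\begin{equation}\label{leaf}
u=\pm\nu\gamma_e,\qquad \nu\ge1 .
\end{equation}
This edge runs along a side of $2P$, away from the midpoint.

We claim that every edge lies in the region $\varphi\ge2$, that $\varphi$ does not decrease along it, and that an edge contained in a side of $2P$ points away from the midpoint. We argue by induction from the leaves. Consider a vertex whose incoming edges have these properties. It cannot lie at any $o_e$, so the outgoing vector is the sum of the incoming ones. Near the vertex, $\varphi$ is the maximum of at most two linear functions. Each of these is non-negative on every incoming vector, and hence on the sum. By convexity, $\varphi$ does not decrease along the outgoing edge. If that edge lies in a side of $2P$, then all the incoming edges lie in the same side, and it continues in their direction. The vertex is not a corner in this case, because an edge arriving at a corner along one side is strictly increasing for the linear function of the other side. This proves the claim. In particular, only leaves lie at the points $o_e$.

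Next we show that trees of bounded degree have only finitely many images. The slope $d\varphi(u)$ is zero at the leaves, is additive at vertices, and equals $d$ at the root. It changes only where edges reach one of the rays $\RR_{>0}v$ transversally. There it increases by at least a fixed positive multiple of $\sum|v\wedge u|$, the sum being over the arriving edges. The path from any leaf to the root passes through a corner of $2P$. Therefore $d$ bounds both the total weight $\sum\nu$ of the leaves and the number of crossings of these rays. A vertex with non-parallel incoming edges must lie at an intersection of lines that are already determined, and there are finitely many choices for it. A vertex with parallel incoming edges can slide, but this does not change the image. So there are finitely many images, and they are rational.

\topic{Splitting the moduli space}
Fix $d$. We subdivide $\Sigma$ so that the sides of $2P$ and all these images lie in the one-skeleton, refining further to keep the family projective. We then make a base change, so that all vertices are integral and each edge has length divisible by $|u|$. None of this changes the invariants, which for the general fibre are the $R_{g,\beta}$ \cite{AW,AMW}.

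The decomposition theorem of \cite{ACGS} writes the virtual class as a sum over rigid tropical types $\tau$ of the classes $[\cM_\tau]^{\rm vir}/|{\rm Aut}\,\tau|$. The multiplicities are equal to one because of the base change. Here $\tau$ carries a genus and a curve class at each vertex. After inserting $\lambda_g$ only trees remain. A rigid tree has no contracted edge, and all its vertices are vertices of the subdivision, since otherwise a length or a position could be varied.

Each vertex $p$ of $\tau$ thus has a moduli space $\cM_p$ of log maps to one component of the central fibre, and each edge belongs to a double curve. We use the gluing theorem in the following form \cite{KLR,B1,Gr,Gross}. Suppose that, throughout $\cM_\tau$, the node belonging to each edge is mapped to the interior of its double curve. Then cutting at these nodes is an \'etale map of degree $\prod|u|$ onto the fibre product of the $\cM_p$ over the double curves, and it is compatible with the virtual classes.

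We have to check the hypothesis. The type of a point of $\cM_\tau$ is a cone of tropical curves with $\tau$ as a face. Take a member of this cone close to $\tau$; it may have loops. Consider its part near a vertex $p$ of $\tau$. The ends of this part are parallel to the edges of $\tau$ at $p$. To a point $x$ on an edge assign the moment
\[
(x-p)\wedge u .
\]
It is constant along the edge, and for $p=o_e$ it is unchanged by the shear. It is also conserved at every vertex $x$, by balancing if $x\neq p$ and trivially if $x=p$. Hence, if the incoming ends lie on lines through $p$, so does the outgoing end. A leaf has no incoming ends. By induction, every edge of $\tau$ stays inside its one-cell, and this says that its node is mapped to the interior of the double curve. The same argument applies to each $\cM_p$. It follows that the fibre product may be formed over the complete double curves, which are copies of $\PP^1$.

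On the glued curve $\lambda_g$ is the product of the classes $\lambda_{g_p}$, and the diagonal of $\PP^1$ is ${\rm pt}\times1+1\times{\rm pt}$. If $p$ has $\ell$ incoming edges, then $\cM_p$ has virtual dimension $g_p+\ell$. Starting again from the leaves, we see that each point class must be placed on the vertex that the edge enters. The contribution of $\tau$ is therefore $\prod|u|$ times a product of vertex invariants, each with its incoming contact points fixed and its outgoing one free.

\topic{The vertex invariants}
A vertex that is not a leaf belongs to a toric surface. Let its incoming vectors be $u_1,\dots,u_\ell$. Bousseau's correspondence theorem with fixed boundary points \cite{B1,B2} gives
\begin{equation}\label{toricvertex}
\sum_{g\ge0}\hbar^{2g+\ell-1}\int(-1)^g\lambda_g\prod_{j=1}^\ell{\rm ev}_j^*({\rm pt})
=\frac{V}{|u_1|\cdots|u_\ell|},\qquad
V=\sum_{\Gamma}\prod 2\sin\Big(\frac\hbar2\,|u\wedge \tilde u|\Big).
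\end{equation}
Here $\Gamma$ runs over the balanced trivalent plane trees with one outgoing end and with $\ell$ incoming ends on fixed generic lines of directions $u_j$. The product is over the vertices of $\Gamma$, and $u,\tilde u$ are the two vectors entering a vertex. For $\ell=1$ one has $V=1$. If $\ell\ge2$ and all the $u_j$ are parallel, then $V=0$, because the curve lies in one fibre of a ruling and cannot pass through generic points in different fibres.

A leaf belongs to $Y_e$. The function $z^h$ maps $Y_e$ to $\PP^1$, and the two boundary curves with directions $\pm\gamma_e$ are sections. The class of the leaf has intersection $\nu$ with one of these sections and zero with every other boundary curve. It is therefore supported in a fibre. In any fibre other than those over the $c_j$, these conditions would force it to be a multiple of the whole fibre, which meets both sections. So the class is $\nu C^\pm_{e,j}$ for some $j$, where we choose the labels $\pm$ to agree with \eqref{leaf}. Each $C^\pm_{e,j}$ is a $(-1)$-curve meeting the boundary once, transversally. Its $\nu$-fold covers contribute \cite{BP,B2}
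\[
\sum_{g\ge0}\hbar^{2g-1}\int(-1)^g\lambda_g=\frac{(-1)^{\nu-1}}{\nu\,[\nu]} .
\]
The vanishing spheres extend to the central fibre, where they lie in the interiors of the $Y_e$. Hence only the leaves contribute to $m\cdot\beta$. Summing over $j$ and using \eqref{coords}, we find that a leaf has weight
\begin{equation}\label{leafweight}
L_e^\pm(\nu)=\frac{(-1)^{\nu-1}}{\nu\,[\nu]}\sum_{j=1}^{b_e}e^{\pm i\nu m_{e,j}} .
\end{equation}

Every bounded edge enters exactly one vertex, so the factors $|u|$ from gluing cancel the denominators in \eqref{toricvertex}. The powers of $\hbar$ add up to $2g-1$, since a tree has one more vertex than it has bounded edges. Bivalent vertices have weight one and can be forgotten. We arrive at
\begin{equation}\label{trees}
R_S(Q,m;\hbar)=\sum_{\tau}\frac{Q^{d(\tau)}}{|{\rm Aut}\,\tau|}\ \prod_{\rm leaves}L_e^\pm(\nu)\ \prod_{\rm other\ vertices}V .
\end{equation}
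The sum runs over the trees in $\Sigma$ with leaves as in \eqref{leaf}, with root $d(\tau)\,v_\infty$, and with every other vertex balanced and having incoming vectors that are not all parallel. It is finite in each degree.

\section{Comparison of the two surfaces}

We now apply \eqref{trees} to $S$ at coupling $\hbar$ and to $S'$ at coupling $k\hbar$. The affine surface of $S'$ is $k\Sigma$, glued by the same shears. After rescaling, we may regard both sums as sums over trees in $\Sigma$. The trees of $S'$ are those whose vectors all lie in $\Lambda'$.

Consider first a leaf of $S$, and write $a=a_e$. For the masses \eqref{masses} we have
\[
\sum_{j=1}^{a}\exp\Big(\pm\frac{2\pi i\nu}{a}\Big(j-\frac{a+1}{2}\Big)\Big)=
\begin{cases}a\,(-1)^{\nu'(a+1)}&\text{if }\nu=a\nu',\\ 0&\text{if $a$ does not divide $\nu$.}\end{cases}
\]
So the leaf has weight zero unless its vector $\pm\nu\gamma_e$ lies in $\Lambda'$. The shears preserve $\Lambda'$, and the other vectors of a tree are sums of transported leaf vectors. The trees that contribute to $R_S$ are therefore trees of $S'$. For $\nu=a\nu'$ the weight \eqref{leafweight} is
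\begin{equation}\label{common}
L_e^\pm(a\nu')=\frac{(-1)^{\nu'-1}}{\nu'\,[a\nu']}\sum_s e^{\pm ia\nu'\mu_{e,s}} .
\end{equation}

On $S'$ the same leaf has divisibility $\nu'$, since the primitive vector along the side is $a\gamma_e$. At coupling $k\hbar$ the denominator in \eqref{leafweight} is $\nu'[k\nu']$. Each group of masses contributes a geometric series,
\[
\sum_{j=1}^{k/a}\exp\Big(\pm ia\nu'\hbar\Big(j-\frac{k/a+1}{2}\Big)\Big)=\frac{[k\nu']}{[a\nu']} .
\]
The weight of the leaf is thus again \eqref{common}.

The other vertices depend only on the products $\hbar\,|u\wedge\tilde u|$. Areas measured in $\Lambda'$ are $k$ times smaller, while the coupling is $k$ times larger. So the weights $V$ agree as well. Finally, the outward vector of $S'$ is $kv_\infty$, so a tree of degree $d'$ for $S'$ has degree $kd'$ for $S$. The two sums agree term by term, which proves \eqref{mainR}.

To pass to the free energy, put $Q'=-(-Q)^k$, $\hbar'=k\hbar$ and $\theta'=Q'\partial_{Q'}=\theta/k$. By \eqref{mainR},
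\[
\cR'=R_{S'}\big((-Q)^k,m';k\hbar\big)=R_S(-Q,m;\hbar)=\cR .
\]
Since $\delta'=\delta/k$, we also have
\[
\hbar'\theta'=\hbar\theta,\qquad \hbar'\delta'=\hbar\delta,\qquad (-Q')^{\delta'}=(-Q)^\delta .
\]
All four objects in \eqref{data} agree, and \eqref{bfgw} gives \eqref{main}. This completes the proof.

\section{Amplitudes of the theories $\cB_n$ from toric geometry}

Consider the rows of Table 1 with $a_e=b_e$ and $S=\PP^2,\FF_0,\BB_3$. They have no free masses, and they give $S'=\BB_6,\BB_7,\BB_8$. With $g_s=k\hbar$, the Wilson line of $S'$ is
\begin{equation}\label{wn}
m'=g_s\,w_n,\qquad w_n=\sum_e\frac{\rho_e}{b'_e},
\end{equation}
where the $\rho_e$ are the Weyl vectors of the factors of
\[
3A_2\subset E_6,\qquad 2A_3+A_1\subset E_7,\qquad A_5+A_2+A_1\subset E_8 .
\]
We write $\widehat F_n(Q';g_s)=F_{\BB_n}(Q',g_sw_n;g_s)$. Since $m'$ is of order $g_s$, the leading term of $\widehat F_n$ is the instanton part of the prepotential of $\cB_n$ found in \cite{LMW}.

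We begin with $E_8$, for which $S=\BB_3$. The six lines of $\BB_3$ form a hexagon and carry the weights of the $(\mathbf 3,\mathbf 2)$ of $A_2+A_1$. Going around the hexagon, the $A_1$ weight alternates and the $A_2$ weight has period three. For the masses \eqref{masses}, the $\mathbf 2$ gives the phases $\pm i$ and the $\mathbf 3$ gives the cube roots of unity. So consecutive lines have K\"ahler parameters $e^{2\pi ij/6}\xi$, where $\xi=iQ$ and $\xi^6=Q'$. This is the statement made after \eqref{intro}.

The remaining cases are simpler. For $E_7$ the two rulings of $\FF_0$ have parameters $\pm\xi$, with $\xi=iQ^2$ and $\xi^2=Q'$. For $E_6$ the line in $\PP^2$ has parameter $\xi=Q^3=Q'$.

All three surfaces are toric and Fano, so their free energies are given by the topological vertex \cite{AKMV,LLLZ}. We obtain
\begin{equation}\label{closed}
\exp\widehat F_n(\xi^r;k\hbar)=\sum_{\lambda_1,\dots,\lambda_k}\ \prod_{j\in\ZZ_k}
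\Big((-1)^\sigma e^{2\pi ij/r}\xi\Big)^{|\lambda_j|}\,q^{\sigma\kappa(\lambda_j)/2}\,W_{\lambda_j\lambda_{j+1}}(q),
\end{equation}
with
\[
(k,r,\sigma)=(3,1,1),\quad(4,2,0),\quad(6,6,-1)\qquad\text{for}\qquad n=6,\ 7,\ 8 .
\]
The sum is over $k$-tuples of partitions, and $\kappa(\lambda)$ is twice the sum of the contents of $\lambda$. In terms of Schur functions, with variables indexed by $l\ge1$,
\[
W_{\lambda\mu}(q)=s_\lambda\big(q^{1/2-l}\big)\,s_\mu\big(q^{\lambda_l+1/2-l}\big).
\]
The second row of Table 1 treats $\cB_5$ in the same way. With $\mu=0$ it gives $\FF_0$ at coupling $g_s/2$, with both rulings having parameter $-Q'$.

\topic{A check in degree one}
It is instructive to compare the two sides for $E_8$, using the Gopakumar--Vafa invariants $n^g_\beta$ of \cite{KKV}. This is independent of the proof. A class of smooth rational curves of degree $d$ has $n^0=(-1)^{d-1}d$. The anticanonical class has $(n^0,n^1)=(12,-2)$ on $\BB_8$, and $(-36,7)$ on $\BB_3$.

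On $\BB_8$ the classes of degree one are the 240 lines and the anticanonical class. The coefficient of $Q'$ is therefore $({\rm ch}_{248}+4)/[6]^2-2$, where ${\rm ch}_{248}$ is the adjoint character at the Wilson line \eqref{intro}. The branching rule
\[
248=(35,1,1)+(1,8,1)+(1,1,3)+(20,1,2)+\big((15,3,1)+(6,\bar3,2)+{\rm c.c.}\big)
\]
gives, with $\{j\}=q^j+q^{-j}$,
\begin{equation}\label{char}
{\rm ch}_{248}=36+30\{1\}+30\{2\}+20\{3\}+15\{4\}+6\{5\}+5\{6\}.
\end{equation}
On $\BB_3$ the coefficient of $\xi^6$ comes from the multiple covers of the six lines, three conics and two cubics, and from nine classes of degree six. The identity \eqref{main} then reads
\begin{equation}\label{check}
\frac{{\rm ch}_{248}+4}{[6]^2}-2=\frac1{[6]^2}+\frac2{[3]^2}+\frac3{[2]^2}+\frac6{[1]^2}-7 .
\end{equation}
Multiplying by $[6]^2$ and solving for the character, one recovers \eqref{char} exactly. At leading order in $\hbar$, the first instanton number of $\cB_8$ appears as $252=1+8+27+216$.

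\topic{Removing the Wilson line}
The identity also gives information on the undeformed theories, because the same surface occurs as a cover for several values of $k$. Table 1 contains $\BB_8$ for $k=3,4,5,6$, with $S=\BB_{9-k}$. These four surfaces are all computed by the topological vertex \cite{KM}.

Set the free masses to zero and write $m'=g_sw^{(k)}$. A group of size $p$ in \eqref{masses} contributes $(p-1/p)/12$ to $|w^{(k)}|^2$. The groups of size greater than one are $(3,3,3)$, $(4,4,2)$, $(5,5)$ and $(6,3,2)$ for the four values of $k$. In each case
\begin{equation}\label{norm}
|w^{(k)}|^2=1-\frac1k .
\end{equation}
Let $F_g^{(k)}$ be the coefficient of $g_s^{2g-2}$ in $F_S(Q,m;g_s/k)$, regarded as a series in $Q'$. The invariants of $\BB_8$ are Weyl invariant, and the Weyl group contains $-1$. So \eqref{main} gives
\[
F_g^{(k)}=\sum_{j=0}^{g}\frac{(-1)^j}{(2j)!}\sum_\beta N_{g-j,\beta}\,\big(w^{(k)}\cdot\beta\big)^{2j}\,Q'^{\,d}.
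\]
In each degree the inner sum is a Weyl invariant polynomial in $w^{(k)}$. Below degree eight, the only such polynomials for $E_8$ are powers of the norm. For $g\le3$, therefore, $F_g^{(k)}$ is a polynomial of degree at most $g$ in $1-1/k$, with coefficients independent of $k$. Its constant term is the amplitude of $\cB_8$. Lagrange interpolation to $k=1$ yields
\begin{equation}\label{massless8}
F_g(\cB_8)=270\,F_g^{(3)}-1280\,F_g^{(4)}+1875\,F_g^{(5)}-864\,F_g^{(6)},\qquad g\le3 .
\end{equation}
For $E_7$, Table 1 provides $k=2,3,4$, with $S=\BB_5,\BB_3,\FF_0$. Equation \eqref{norm} holds again, the groups for $k=2$ being $(2,2,2,2)$. The first new invariant now has degree six, and we find
\begin{equation}\label{massless7}
F_g(\cB_7)=12\,F_g^{(2)}-27\,F_g^{(3)}+16\,F_g^{(4)},\qquad g\le2 .
\end{equation}

In genus one two values of $k$ suffice, and $F_1(\cB_8)=25F_1^{(5)}-24F_1^{(6)}$. As an illustration, the coefficient of $Q'$ in $F_1^{(6)}$ is $-6$, by \eqref{check}. The analogous expression for $\BB_4$ is $2/[5]^2+10/[1]^2-6$, whose constant term is $-5$. This gives
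\[
25\cdot(-5)-24\cdot(-6)=19=\tfrac{252}{12}-2,
\]
in agreement with the numbers of rational and elliptic curves of degree one in \cite{LMW}.

\section{Discussion}

We have shown that the theories $\cB_n$ have an all-genus completion which is equivalent to a toric model at a fraction of the string coupling. The completion differs from the massless one only by a Wilson line of order $g_s$, and so it has the same special geometry.

This bears on the singularity at the vanishing four-cycle. In \cite{LMW} the genus one amplitude is singular there, with an index equal to the dual Coxeter number. For $n=6$, our identity says that the genus $g$ term of $\widehat F_6$ is $3^{2-2g}$ times that of local $\PP^2$. The latter is quasi-modular and satisfies the holomorphic anomaly equation, and at the point in question it continues to the regular amplitude of the orbifold $\mathbb C^3/\ZZ_3$ \cite{LP,CI}. So the Wilson line removes the singularity in every genus. For $n=7,8$ the corresponding points should be the orbifolds $\mathbb C^3/\ZZ_4$ and $\mathbb C^3/\ZZ_6$, and we expect the same conclusion. It would follow from the crepant resolution correspondence for these orbifolds, which we have not examined here.

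The reconstruction of the massless amplitudes in section 6 stops when a second Weyl invariant appears. The free masses in \eqref{masses} supply further data, and it would be interesting to know how far they extend the range of \eqref{massless8}. Equations \eqref{bfgw} and \eqref{trees} do determine the massless amplitudes in every genus, but not in a form as simple as \eqref{closed}.

Finally, the relative series $R_S$ is expected to describe the Nekrasov--Shatashvili limit of the refined topological string, as is known for $\PP^2$ \cite{BFGW}. Equations \eqref{main} and \eqref{mainR} would then be two limits of a single refined identity, in which both $\Omega$-background parameters are multiplied by $k$. Our method does not reach that statement.

\appendix
\section{The degeneration of $(S,E)$}

The toric surface $X$ is covered by three affine charts $\{xy=z^{bh}\}/\ZZ_h$. The group acts with weights $(1,-1,c)$, where $c$ is prime to $h$, and the toric boundary $\partial X$ is $z=0$. We name the coordinates so that the orders of $(x,y,z)$ are $(0,bh,1)$ along the divisor of $v$, and $(bh,0,1)$ along that of $\bar v$. Thus the order of $z$ is the function $\varphi$. We deform each chart, together with its boundary, by
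\begin{equation}\label{localfamily}
\Big\{xy=\prod_{j=1}^b\big(z^h-c_jt^{2h}\big)\Big\}\Big/\ZZ_h,\qquad \cE=\{z=0\}.
\end{equation}

These deformations can be glued, by the argument of \cite{HP} applied to the pair. Suppose that they have been glued to some order in $t$. The overlaps of the charts are smooth affine pairs, so the gluing maps lift to the next order. The failure of the lifts to agree on the triple overlap is a \v Cech two-cocycle with values in $T_X(-\log\partial X)\cong\cO_X^{\oplus2}$. Since $H^2(X,\cO_X)=0$, it is removed by correcting the lifts.

A multiple of $\cE$ is Cartier and ample, so the resulting formal family is algebraic by Grothendieck's existence theorem. By Artin approximation we may replace it by a family over a smooth curve that agrees with it to any prescribed order in $t$. Terms of high order do not affect what follows. The line bundle $K+\cE$ is trivial on $X$, and it stays trivial nearby because $H^1(X,\cO_X)=0$. The general fibre is therefore a smooth del Pezzo surface $S$ with a smooth anticanonical curve $E$. Each Milnor fibre has Euler number $b_e$, and the complement of the fixed points in $X$ has Euler number zero. Noether's formula then gives $\delta=12-\sum b_e$.

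\topic{Resolution and tropicalization}
We blow up the origin in \eqref{localfamily}, giving $(x,y,z,t)$ the weights $(bh,bh,2,1)$. The equation is homogeneous for these weights. The exceptional divisor is the surface $Y_e$. It is covered by the three charts in which $t$, $x$ or $y$ is non-zero in the weighted projective space of the blow-up, because $x=y=t=0$ forces $z=0$.

In the $t$-chart the family is smooth over the base, with central fibre the surface $M_e$ of \eqref{milnor}, and $\cE$ is smooth over the base as well. In particular the vanishing spheres extend to the central fibre and stay away from its boundary strata.

In the $x$-chart the equation can be solved for $y$. What remains is a toric variety with coordinates $x,z,t$, whose boundary divisors are $\cE$, the proper transform of $X$, and $Y_e$. Its cone is spanned by $(v,0)$, $(0,1)$ and $(v+\bar v,1)$, where the last entry is the order of $t$. The $y$-chart is the same with $v$ and $\bar v$ exchanged. The family is thus log smooth, for the divisor formed by $\cE$ and the central fibre.

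At height one, these two cones give the half-strips
\[
[0,o_e]+\RR_{\ge0}\,v,\qquad [0,o_e]+\RR_{\ge0}\,\bar v .
\]
They are joined along two curves. Along the double curve $X\cap Y_e$ we have $xy=z^{bh}$ up to a unit, so the affine structure across the segment $[0,o_e]$ is that of $\Lambda_\RR$. Along $\cE\cap Y_e$ we have instead $xy=t^{2bh}$ up to a unit. This identifies the two unbounded rays issuing from $o_e$, by the shear that fixes $\gamma_e$ and takes $v$ to $\bar v$. Across the rays $\RR_{>0}v$ the affine structure is given by the fan of $X$. The result is the affine surface $\Sigma$ of section 4.

\begin{thebibliography}{99}
\small
\bibitem{KMV} A. Klemm, P. Mayr and C. Vafa, {\it BPS states of exceptional non-critical strings}, hep-th/9607139.
\bibitem{MS} D. R. Morrison and N. Seiberg, {\it Extremal transitions and five-dimensional supersymmetric field theories}, hep-th/9609070.
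\bibitem{DKV} M. R. Douglas, S. Katz and C. Vafa, {\it Small instantons, del Pezzo surfaces and type I$'$ theory}, hep-th/9609071.
\bibitem{LMW} W. Lerche, P. Mayr and N. P. Warner, {\it Non-critical strings, del Pezzo singularities and Seiberg--Witten curves}, hep-th/9612085.
\bibitem{Sakai} K. Sakai, {\it Topological string amplitudes for the local half K3 surface}, arXiv:1111.3967.
\bibitem{HKP} M.-x. Huang, A. Klemm and M. Poretschkin, {\it Refined stable pair invariants for E-, M- and $[p,q]$-strings}, arXiv:1308.0619.
\bibitem{DF} D.-E. Diaconescu and B. Florea, {\it The ruled vertex and nontoric del Pezzo surfaces}, hep-th/0507240.
\bibitem{HZ} H. Hayashi and G. Zoccarato, {\it Topological vertex for Higgsed 5d $T_N$ theories}, arXiv:1505.00260.
\bibitem{BCL} A. Bourget, P. Cheng and Q. Lamouret, {\it BPS invariants for generalized toric Calabi--Yau threefolds}, arXiv:2607.29451.
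\bibitem{KM} Y. Konishi and S. Minabe, {\it Local Gromov--Witten invariants of cubic surfaces via nef toric degeneration}, math/0607187.
\bibitem{CM} C. Closset and H. Magureanu, {\it The $U$-plane of rank-one 4d $\mathcal N=2$ KK theories}, arXiv:2107.03509.
\bibitem{KKL} H.-C. Kim, S.-S. Kim and K. Lee, {\it S-foldings of 5d SCFTs}, arXiv:2112.14550.
\bibitem{BS1} M. Bershtein and A. Shchechkin, {\it Folding transformations for $q$-Painlev\'e equations}, arXiv:2110.15320.
\bibitem{BS2} M. Bershtein and A. Shchechkin, {\it Painlev\'e equations from Nakajima--Yoshioka blowup relations}, arXiv:1811.04050.
\bibitem{ACFM} J. Aspman, C. Closset, E. Furrer and J. Manschot, {\it Galois covers of Calabi--Yau quivers and BPS state counting}, arXiv:2603.15334.
\bibitem{BFGW} P. Bousseau, H. Fan, S. Guo and L. Wu, {\it Holomorphic anomaly equation for $(\mathbb P^2,E)$ and the Nekrasov--Shatashvili limit of local $\mathbb P^2$}, arXiv:2001.05347.
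\bibitem{B1} P. Bousseau, {\it Tropical refined curve counting from higher genera and lambda classes}, arXiv:1706.07762.
\bibitem{B2} P. Bousseau, {\it The quantum tropical vertex}, arXiv:1806.11495.
\bibitem{Gr} T. Gr\"afnitz, {\it Tropical correspondence for smooth del Pezzo log Calabi--Yau pairs}, arXiv:2005.14018.
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, {\it Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018) 497, Appendix C.
\bibitem{FP} C. Faber and R. Pandharipande, {\it Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000) 173.
\bibitem{KSB} J. Koll\'ar and N. I. Shepherd-Barron, {\it Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988) 299.
\bibitem{HP} P. Hacking and Y. Prokhorov, {\it Smoothable del Pezzo surfaces with quotient singularities}, Compositio Math. 146 (2010) 169.
\bibitem{AW} D. Abramovich and J. Wise, {\it Birational invariance in logarithmic Gromov--Witten theory}, Compositio Math. 154 (2018) 595.
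\bibitem{AMW} D. Abramovich, S. Marcus and J. Wise, {\it Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014) 1611.
\bibitem{ACGS} D. Abramovich, Q. Chen, M. Gross and B. Siebert, {\it Decomposition of degenerate Gromov--Witten invariants}, arXiv:1709.09864.
\bibitem{KLR} B. Kim, H. Lho and H. Ruddat, {\it The degeneration formula for stable log maps}, arXiv:1803.04210.
\bibitem{Gross} M. Gross, {\it Remarks on gluing punctured logarithmic maps}, arXiv:2306.02661.
\bibitem{BP} J. Bryan and R. Pandharipande, {\it Curves in Calabi--Yau threefolds and topological quantum field theory}, Duke Math. J. 126 (2005) 369.
\bibitem{AKMV} M. Aganagic, A. Klemm, M. Mari\~no and C. Vafa, {\it The topological vertex}, hep-th/0305132.
\bibitem{LLLZ} J. Li, C.-C. M. Liu, K. Liu and J. Zhou, {\it A mathematical theory of the topological vertex}, math/0408426.
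\bibitem{KKV} S. Katz, A. Klemm and C. Vafa, {\it M-theory, topological strings and spinning black holes}, hep-th/9910181.
\bibitem{LP} H. Lho and R. Pandharipande, {\it Crepant resolution and the holomorphic anomaly equation for $\mathbb C^3/\mathbb Z_3$}, arXiv:1804.03168.
\bibitem{CI} T. Coates and H. Iritani, {\it Gromov--Witten invariants of local $\mathbb P^2$ and modular forms}, arXiv:1804.03292.
\end{thebibliography}

\end{document}
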